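\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{ithm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\def\N{\mathrm{N}}
\def\GL{\mathbf{GL}}
\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\R{\mathbf{R}}
\def\one{\mathbf{1}}
\def\cA{\mathcal{A}}
\def\cH{\mathcal{H}}
\def\cO{\mathcal{O}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fc{\mathfrak{c}}
\def\fd{\mathfrak{d}}
\def\fe{\mathfrak{e}}
\def\ff{\mathfrak{f}}
\def\fg{\mathfrak{g}}
\def\fh{\mathfrak{h}}
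\def\fm{\mathfrak{m}}
\def\fn{\mathfrak{n}}
\def\fq{\mathfrak{q}}
\def\fr{\mathfrak{r}}
\def\fs{\mathfrak{s}}
\def\ft{\mathfrak{t}}
\def\fu{\mathfrak{u}}
\def\fv{\mathfrak{v}}
\def\fw{\mathfrak{w}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title{Constant Terms of Eisenstein Series as Mean Values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{2020 \emph{Mathematics Subject Classification}: Primary 11F41; Secondary 11F30.}
\footnotetext{\emph{Key words and phrases}: Eisenstein series, Hilbert modular forms, additive twists.}}

\begin{abstract}
We give a short proof of the Dasgupta--Kakde formula for the constant terms of Hilbert modular Eisenstein series. The constant term at a cusp is a mean value of additively twisted Fourier coefficients at infinity. For an Eisenstein series this mean value is found from a Riemann sum and a Gauss sum, together with Dirichlet's hyperbola method in weight one. The same calculation covers imprimitive characters and raised level, with no squarefreeness or coprimality hypotheses.
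\end{abstract}

\tableofcontents

\section{Introduction}

Let $\chi$ and $\psi$ be narrow ray class characters of a totally real field $F$ of degree $n$, and let $E_k(\chi,\psi)$ be the associated Eisenstein series of weight $k\ge 1$. Dasgupta and Kakde \cite[Theorems 4.5 and 4.7]{dk}\footnote{We quote the arXiv version. Its Theorem 4.7 corresponds to Theorem 4.8 of the journal version.} determined the constant terms of $E_k(\chi,\psi)$ and of the level-raised series $E_k(\chi,\psi)|_\fm$ at every cusp, for use in their work on the Brumer--Stark conjecture. They assume that $\fm$ is squarefree, and impose coprimality conditions on $\fm$ and the moduli of the characters. In this paper we give a simpler proof of their formulas, which needs none of these assumptions.

The calculation in \cite{dk} follows those of Dasgupta--Darmon--Pollack \cite{ddp} and Ozawa \cite{ozawa}; the same method is used by Fretwell--Roberts \cite{fr}. It starts from Shimura's expression for $E_k(\chi,\psi)$ as a sum over ideal classes and lattice points modulo units, continued analytically in an auxiliary variable. One chooses a matrix adapted to the cusp, changes variables in the lattice, and applies Shimura's Fourier expansion to each congruence class. Weight one requires a second character sum calculation, and raised level an induction on the primes dividing $\fm$. Shih \cite{shih} instead constructs the series adelically and evaluates local integrals.

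Our argument uses only that $E_k(\chi,\psi)$ is a modular form whose nonconstant coefficients at infinity are the usual divisor sums. How the form was constructed plays no role, and no constant term is assumed known, even at infinity. In particular there are no sums over ideal classes, no quotients by units, and no adapted matrices. The only character sum is the standard Gauss sum.

The principle behind the proof is classical for $F=\Q$. The study of $q$-series as $q$ tends to a root of unity goes back to Riemann and Dedekind \cite{riemann}; see \cite{dkl} for a recent treatment of Lambert series. After a Mellin transform the principle becomes Hecke's relation between constant terms and residues of Dirichlet series \cite{hecke}, which underlies Stevens' treatment of Eisenstein series \cite{stevens}. The hyperbola method is Dirichlet's, and our lattice point estimate is of the kind used by Dedekind and Weber to count ideals. What we add is the observation that, after restriction to the diagonal, these tools give the full formula over any totally real field.

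\bigskip

The paper is arranged as follows. In \S\ref{s:hmf} we fix notation, using the normalizations of \cite{dk}, and list the standard facts on $L$-functions that we need. In \S\ref{s:cusps} we show that the constant term of a form at a cusp $x\in F$ can be read off from the growth of the partial sums of its coefficients twisted by $e_F(\nu x)$.

In \S\ref{s:eisenstein} we apply this to Eisenstein series. The basic case of the result is the following, which is \cite[Theorem 2]{dk}.

\begin{ithm}[Dasgupta--Kakde]\label{t:intro}
Let $k\ge2$, let $\chi$ have modulus $\fa$ and sign $q_1$, and let $\psi$ be primitive with conductor $\fb$ and sign $q_2$. Let $\theta$ be the primitive character attached to $\chi\bar\psi$, and $\ff$ its conductor. Let $\cA$ represent the cusp $\alpha/\gamma$, with ideals $\fa_\cA,\fc_\cA$ as in \eqref{e:abc}. The normalized constant term of $E_k(\chi,\psi)$ at $\cA$ is $0$ if $\fb\nmid\fc_\cA$, and otherwise is
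\begin{multline*}
\frac{1}{2^n}\frac{\tau(\theta)}{\tau(\bar\psi)}\left(\frac{\N\fb}{\N\ff}\right)^{k}
\sgn(-\gamma)^{q_1}\sgn(\alpha)^{q_2}\chi(\fc_\cA/\fb)\bar\psi(\fa_\cA)\\
\times L(\bar\theta,1-k)\prod_{\fq\mid\fa\fb,\ \fq\nmid\ff}(1-\theta(\fq)\N\fq^{-k}).
\end{multline*}
\end{ithm}

To prove it, we write each coefficient as a sum of terms $\chi(\fu)\psi(\fv)\N\fv^{k-1}$ and average over $\fv$ with $\fu$ fixed. The average is a Gauss sum, and the remaining sum over $\fu$ is an $L$-value. When $k=1$ the ideals $\fu$ and $\fv$ play symmetric roles. The ranges $\N\fu\le\N\fv$ and $\N\fv<\N\fu$ then contribute one term each, so the extra term in weight one is the first term with the characters exchanged. The general statement is Theorem~\ref{t:main}. In \S\ref{s:product} we read off from it all the formulas of \cite[Theorems 4.5 and 4.7]{dk}, restoring some Euler factors omitted from the second of these.

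\section{Notation on Hilbert Modular Forms}\label{s:hmf}

Write $\fd$ for the different of $F$ and $d_F=\N\fd$. We embed $F$ in $\R^n$ by its real places, so that a fractional ideal $\fr$ is a lattice of covolume $\sqrt{d_F}\,\N\fr$. For a vector $y$ put $\Tr y=\sum y_j$, $\N y=\prod y_j$ and $e_F(y)=\exp(2\pi i\Tr y)$. For $q\in(\Z/2\Z)^n$ put $\sgn(y)^q=\prod\sgn(y_j)^{q_j}$. Let $\one=(1,\dots,1)$.

\subsection{Forms and their constant terms}

Fix an ideal $\ft_\lambda$ in each narrow class $\lambda\in\Cl^+(F)$. Let $\Gamma_{1,\lambda}(\fn)$ be the group of $\smat abcd\in\GL_2^+(F)$ with unit determinant and
\[
a\in\cO_F,\qquad b\in(\ft_\lambda\fd)^{-1},\qquad c\in\ft_\lambda\fd\fn,\qquad d\in1+\fn .
\]
A matrix $A=\smat\alpha\beta\gamma\delta\in\GL_2^+(F)$ acts on functions on the product $\cH^n$ of upper half planes by
\[
g|_A(z)=\N(\det A)^{k/2}\,\N(\gamma z+\delta)^{-k}g(Az).
\]
A form $f\in M_k(\fn)$ is a tuple of holomorphic functions $f_\lambda$ on $\cH^n$, invariant under $\Gamma_{1,\lambda}(\fn)$ and holomorphic at the cusps. Thus each $f_\lambda|_A$ has an absolutely convergent Fourier expansion, consisting of a constant and terms with totally positive exponents. For $A=1$ we write it as
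\begin{equation}\label{e:qexp}
\N\ft_\lambda^{-k/2}f_\lambda(z)=c_\lambda(0,f)+\sum_{\nu\in\ft_\lambda,\ \nu\gg0}c(\nu\ft_\lambda^{-1},f)\,e_F(\nu z).
\end{equation}

To a pair $\cA=(A,\lambda)$ we attach the ideals
\begin{equation}\label{e:abc}
\fb_\cA=\alpha\cO_F+\gamma(\ft_\lambda\fd)^{-1},\qquad
\fa_\cA=\alpha\fb_\cA^{-1},\qquad
\fc_\cA=\gamma(\ft_\lambda\fd\fb_\cA)^{-1}.
\end{equation}
The last two are integral and coprime. If $a_\cA(0)$ is the constant in the expansion of $f_\lambda|_A$, the \emph{normalized constant term} is
\[
c_\cA(0,f)=a_\cA(0)\,\N\ft_\lambda^{-k/2}\,\N\fb_\cA^{-k}\,\N(\det A)^{k/2}.
\]

\subsection{Characters and $L$-functions}\label{s:char}

Let $\eta$ be a narrow ray class character of modulus $\fb$ and sign $q$, so that $\eta((a))=\sgn(a)^q$ for $a\equiv1\pmod\fb$. We write $\eta^0$ for the associated primitive character and $\bar\eta$ for the complex conjugate. \emph{We set $\eta(\fr)=0$ unless $\fr$ is integral and prime to $\fb$.}

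For a fractional ideal $\fr$ and nonzero $\nu\in\fr$, the number
\[
\eta(\nu;\fr)=\sgn(\nu)^q\,\eta(\nu\fr^{-1})
\]
depends only on $\nu$ modulo $\fr\fb$. We define $\eta(0;\fr)$ by this periodicity. The Gauss sum of a primitive $\eta$ is
\[
\tau(\eta)=\sum_{y\in(\fb\fd)^{-1}/\fd^{-1}}\eta(y;(\fb\fd)^{-1})\,e_F(y).
\]
We use the following standard facts; see \cite[\S3.3]{miyake} for the first two and \cite[Chapters VI and VIII]{lang} for the third.
\begin{itemize}
\item If $\eta$ is primitive, then
\begin{equation}\label{e:tau}
\tau(\eta)\tau(\bar\eta)=\sgn(-1)^q\,\N\fb .
\end{equation}
\item If $\theta$ is primitive of conductor $\ff$ and sign $(k,\dots,k)$, with $k\ge1$, the functional equation reads
\begin{equation}\label{e:fe}
\kappa\,L(\theta,k)=\frac{(-1)^{nk}\tau(\theta)}{2^n\,\N\ff^{k}}\,L(\bar\theta,1-k),
\qquad\text{where }\ \kappa=\frac{d_F^{\,k-1/2}\,\Gamma(k)^n}{(2\pi i)^{nk}}.
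\end{equation}
\item There are $O(Y)$ integral ideals of norm at most $Y$. If $\eta^0\ne1$, then $\sum\eta(\fu)\N\fu^{-1}$ converges to $L(\eta,1)$.
\end{itemize}
Here and below, series over nonzero integral ideals are summed in order of increasing norm.

\section{Cusps}\label{s:cusps}

\subsection{Choice of representatives}\label{s:reps}

It suffices to consider pairs $\cA$ with $\alpha\gamma\ne0$. Indeed, if $\gamma=0$, multiply $A$ on the left by $\smat10c1$ with $0\ne c\in\ft_\lambda\fd\fn$. If $\alpha=0$, multiply it on the left by $\smat1b01$ with $0\ne b\in(\ft_\lambda\fd)^{-1}\fn$. This preserves $f_\lambda|_A$, $\det A$ and $\fb_\cA$, hence also $c_\cA(0,f)$. It also preserves
\begin{equation}\label{e:classes}
\alpha \bmod \fn\fb_\cA\qquad\text{and}\qquad\gamma\bmod\fn\ft_\lambda\fd\fb_\cA .
\end{equation}
From now on we fix $\cA$ with $\alpha\gamma\ne0$, and put $x=\alpha/\gamma$ and $\ft=\ft_\lambda$. By \eqref{e:abc},
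\begin{equation}\label{e:x}
x\ft\fd=\fa_\cA/\fc_\cA .
\end{equation}

\subsection{The constant term as a mean value}

Let $\Delta=\{y\in\R^n: y\gg0,\ \Tr y\le1\}$, and recall Dirichlet's integral
\[
I_k=\int_\Delta\N y^{k-1}\,dy=\frac{\Gamma(k)^n}{(nk)!}.
\]
For $f\in M_k(\fn)$ and $X>0$ define the finite sum
\[
S(X)=\sum_{\nu\in\ft\cap X\Delta}c(\nu\ft^{-1},f)\,e_F(\nu x).
\]

\begin{lemma}\label{l:abel}
If $\sqrt{d_F}\,X^{-nk}S(X)\to\rho I_k$ as $X\to\infty$, then
\[
c_\cA(0,f)=\kappa\,\sgn(\N\gamma)^k\,\N(\fc_\cA\ft)^k\,\rho .
\]
\end{lemma}

\begin{proof}
For real $t>0$ let $z_t=-\delta/\gamma+i\det A/(\gamma^2t)\in\cH^n$. Then $\gamma z_t+\delta=i\det A/(\gamma t)$ and $Az_t=x+it\one$. As $t\to0$, the imaginary part of every coordinate of $z_t$ tends to infinity, so $f_\lambda|_A(z_t)\to a_\cA(0)$. Therefore
\[
c_\cA(0,f)=\left(\frac{\N\gamma}{\N\fb_\cA}\right)^{k}\lim_{t\to0}\ (t/i)^{nk}\,\N\ft^{-k/2}f_\lambda(x+it\one).
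\]
Inserting $e^{-2\pi t\Tr\nu}=\int_{2\pi t\Tr\nu}^\infty e^{-v}\,dv$ in \eqref{e:qexp} gives
\[
\N\ft^{-k/2}f_\lambda(x+it\one)=c_\lambda(0,f)+\int_0^\infty S\Big(\frac{v}{2\pi t}\Big)e^{-v}\,dv .
\]
Since $S$ vanishes near $0$, the hypothesis shows that $X^{-nk}S(X)$ is bounded on $(0,\infty)$. By dominated convergence, the limit above is
\[
(2\pi i)^{-nk}\,(nk)!\,\rho I_k/\sqrt{d_F}=\kappa\rho/d_F^{\,k}.
\]
Finally, $|\N\gamma|/\N\fb_\cA=d_F\N(\fc_\cA\ft)$ by \eqref{e:abc}.
\end{proof}

\section{Eisenstein series}\label{s:eisenstein}

Let $k\ge1$. Let $\chi,\psi$ be narrow ray class characters, not necessarily primitive, with moduli $\fa,\fb$ and signs $q_1,q_2$ such that $q_1+q_2=(k,\dots,k)$. Let $\fm$ be any nonzero integral ideal and put $\fn=\fa\fb\fm$. As in \cite{dk}, we exclude the case $F=\Q$, $k=2$, $\chi^0=\psi^0=1$. The Eisenstein series $f=E_k(\chi,\psi)|_\fm$ is the form in $M_k(\fn)$ with
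\begin{equation}\label{e:coeff}
c(\fr,f)=\sum_{\fu\fv\fm=\fr}\chi(\fu)\psi(\fv)\N\fv^{k-1}
\end{equation}
for all nonzero integral $\fr$, the sum being over integral $\fu,\fv$. For its existence see \cite[Propositions 2.3 and 3.4]{shim} and \cite[\S2.2]{ddp}. We use nothing else about $f$.

Let $\fa_0,\fb_0$ be the conductors of $\chi,\psi$. Let $\fb_1$ be the product of the primes dividing $\fb$ but not $\fb_0$, and define $\fa_1$ likewise. Let $\theta=(\chi\bar\psi)^0$, let $\ff$ be its conductor, and let $T$ be the set of primes dividing $\fa\fb_0$ but not $\ff$.

\begin{definition}
For a fractional ideal $\fg=\fg'/\fg''$ in lowest terms, put
\[
w(\fg)=\chi(\fg')\,\bar\psi^0(\fg'')\,(\N\fg'')^{-k},\qquad
W(\fg)=\sum_{\fe\mid\fb_1}\mu(\fe)\psi^0(\fe)\N\fe^{k-1}\,w(\fg/\fe),
\]
where $\mu$ is the M\"obius function. Define
\begin{multline*}
Q_\cA(\chi,\psi)=\frac1{2^n}\frac{\tau(\theta)}{\tau(\bar\psi^0)}\left(\frac{\N\fb_0}{\N\ff}\right)^k
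\sgn(-\gamma)^{q_1}\sgn(\alpha)^{q_2}\,W\Big(\frac{\fc_\cA}{\fb_0\fm}\Big)\,\bar\psi^0(\fa_\cA)\\
\times L(\bar\theta,1-k)\prod_{\fq\in T}(1-\theta(\fq)\N\fq^{-k}).
\end{multline*}
Define $Q_\cA(\psi,\chi)$ by exchanging the two characters throughout.
\end{definition}

\begin{theorem}\label{t:main}
We have
\[
c_\cA(0,E_k(\chi,\psi)|_\fm)=
\begin{cases}
Q_\cA(\chi,\psi)&\text{if }k\ge2,\\
Q_\cA(\chi,\psi)+Q_\cA(\psi,\chi)&\text{if }k=1.
\end{cases}
\]
\end{theorem}

\subsection{Gauss sums}

For a character $\eta$ and a fractional ideal $\fr$, the function $\nu\mapsto\eta(\nu;\fr)e_F(\nu x)$ on $\fr$ is periodic under a sublattice of finite index. Let $G_\eta(\fr)$ be its mean value. The following evaluation is standard; we include the proof to fix the normalization.

\begin{lemma}\label{l:gauss}
If $\eta$ is primitive of conductor $\fb$ and sign $q$, then
\[
G_\eta(\fr)=\N\fb^{-1}\,\tau(\eta)\sgn(x)^q\,\bar\eta(x\fr\fb\fd).
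\]
\end{lemma}

\begin{proof}
Put $\fh=x\fr\fb\fd$. If $\fh$ is not integral, then $e_F(\nu_0x)\ne1$ for some $\nu_0\in\fr\fb$, and translation by $\nu_0$ shows that the mean is $0$. If $\fh$ is integral, we may average over $\fr/\fr\fb$. Suppose that a prime $\fq$ divides both $\fh$ and $\fb$. By primitivity there is an $a\equiv1\pmod{\fb/\fq}$, prime to $\fb$, with $\eta(a;\cO_F)\ne1$. The substitution $\nu\mapsto a\nu$ fixes $e_F(\nu x)$ and multiplies $\eta(\nu;\fr)$ by $\eta(a;\cO_F)$, so the mean is again $0$. Finally, if $\fh$ is prime to $\fb$, then $\nu\mapsto\nu x$ is a bijection $\fr/\fr\fb\to(\fb\fd)^{-1}/\fd^{-1}$, whence $\tau(\eta)=\sgn(x)^q\eta(\fh)\,\N\fb\,G_\eta(\fr)$.
\end{proof}

Put $\fs=\fm\ft$ and
\[
D(\chi,\psi)=\sum_\fu\frac{\chi(\fu)\,G_\psi(\fu\fs)}{\N(\fu\fs)^k}.
\]

\begin{lemma}\label{l:series}
For every $k\ge1$ this series converges, and
\[
\kappa\,\sgn(\N\gamma)^k\,\N(\fc_\cA\ft)^k\,D(\chi,\psi)=Q_\cA(\chi,\psi).
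\]
\end{lemma}

\begin{proof}
By inclusion--exclusion, $\psi(\fv)=\sum_{\fe\mid\fb_1}\mu(\fe)\psi^0(\fe)\psi^0(\fv/\fe)$. As $\fr\fe$ has index $\N\fe$ in $\fr$, it follows that $G_\psi(\fr)=\sum_\fe\mu(\fe)\psi^0(\fe)\N\fe^{-1}G_{\psi^0}(\fr\fe)$. Put $\fg_\fe=\fc_\cA/(\fb_0\fm\fe)$. Lemma~\ref{l:gauss} and \eqref{e:x} give
\[
G_\psi(\fu\fs)=\frac{\tau(\psi^0)}{\N\fb_0}\sgn(x)^{q_2}\,\bar\psi^0(\fa_\cA)\sum_{\fe\mid\fb_1}\frac{\mu(\fe)\psi^0(\fe)}{\N\fe}\,\bar\psi^0(\fu/\fg_\fe).
\]
Here $\bar\psi^0(\fa_\cA)$ can be factored out because the denominator of $\fu/\fg_\fe$ divides $\fc_\cA$, and so is prime to $\fa_\cA$.

If $\fg=\fg'/\fg''$ in lowest terms, then $\fu/\fg$ is integral exactly when $\fu=\fg'\fw$ with $\fw$ integral. Hence
\[
\sum_\fu\frac{\chi(\fu)\bar\psi^0(\fu/\fg)}{\N(\fu/\fg)^{k}}
=w(\fg)\sum_\fw\frac{\chi(\fw)\bar\psi^0(\fw)}{\N\fw^k}
=w(\fg)\,L(\theta,k)\prod_{\fq\in T}(1-\theta(\fq)\N\fq^{-k}).
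\]
These series converge for $k=1$ too, since $\theta$ is then totally odd and so nontrivial. Using $\fc_\cA\ft/(\fu\fs)=\fb_0\fe\,(\fu/\fg_\fe)^{-1}$, we find that $\N(\fc_\cA\ft)^kD(\chi,\psi)$ equals
\[
\tau(\psi^0)\,\N\fb_0^{k-1}\sgn(x)^{q_2}\,W\Big(\frac{\fc_\cA}{\fb_0\fm}\Big)\,\bar\psi^0(\fa_\cA)\,L(\theta,k)\prod_{\fq\in T}(1-\theta(\fq)\N\fq^{-k}).
\]
Now apply \eqref{e:tau} to $\psi^0$ and \eqref{e:fe} to $\theta$. Since $q_1+q_2=(k,\dots,k)$, the signs combine as
\[
(-1)^{nk}\sgn(\N\gamma)^k\sgn(-x)^{q_2}=\sgn(-\gamma)^{q_1}\sgn(\alpha)^{q_2}.\qedhere
\]
\end{proof}

\subsection{Evaluation of constant terms in weight $k\ge2$}

By \eqref{e:coeff}, the sum $S(X)$ attached to $f=E_k(\chi,\psi)|_\fm$ is
\begin{equation}\label{e:S}
S(X)=\sum_{\nu\in\fs\cap X\Delta}\ \sum_{\fu\fv\fs=(\nu)}\chi(\fu)\psi(\fv)\N\fv^{k-1}e_F(\nu x).
\end{equation}
As $\nu$ is totally positive, $\psi(\fv)=\psi(\nu;\fu\fs)$ in each term.

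\begin{proof}[Proof of Theorem~\ref{t:main} for $k\ge2$]
By Lemmas~\ref{l:abel} and~\ref{l:series}, it suffices to show that $\sqrt{d_F}\,X^{-nk}S(X)\to D(\chi,\psi)I_k$. Collecting the terms with the same $\fu$ gives
\[
\frac{\sqrt{d_F}\,S(X)}{X^{nk}}=\sum_\fu\frac{\chi(\fu)}{\N(\fu\fs)^k}
\Bigg[\frac{\sqrt{d_F}\,\N(\fu\fs)}{X^n}\sum_{\nu\in\fu\fs\cap X\Delta}\psi(\nu;\fu\fs)e_F(\nu x)\,\N(\nu/X)^{k-1}\Bigg].
\]
Fix $\fu$, and split the inner sum into cosets on which $\psi(\nu;\fu\fs)e_F(\nu x)$ is constant. Each coset gives a Riemann sum for $I_k$, so the bracket tends to $G_\psi(\fu\fs)I_k$.

Two distinct elements of a fractional ideal $\fr$ differ by at least $h=\N\fr^{1/n}$ in some coordinate, because their difference has norm at least $\N\fr$ in absolute value. So $\fr\cap X\Delta$ is empty if $X<h$, and otherwise has at most $(X/h+1)^n\le2^nX^n/\N\fr$ elements. The bracket is therefore bounded by $2^n\sqrt{d_F}$ for all $\fu$ and $X$. Since $\sum\N\fu^{-k}<\infty$, we may pass to the limit term by term.
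\end{proof}

\subsection{Evaluation of constant terms in weight one}

When $k=1$ the series $\sum\N\fu^{-k}$ diverges, and we need an error term for the Riemann sums.

\begin{lemma}\label{l:count}
Let $\ell$ be a positive integer, $\fr$ a fractional ideal, and $\phi$ a function on $\fr/\ell\fr$ with $|\phi|\le1$ and mean value $M$. Let $K$ be the subset of $\Delta$ defined by an inequality $\N y\ge c$ or $\N y>c$. For $X^n\ge\N\fr$ we have
\[
\frac{\sqrt{d_F}\,\N\fr}{X^n}\sum_{\nu\in\fr\cap XK}\phi(\nu)=M\vol(K)+O\big(\N\fr^{1/n}/X\big),
\]
where the implied constant depends only on $F$ and $\ell$.
\end{lemma}

\begin{proof}
By Minkowski's theorem there is a nonzero $\xi\in\fr$ with $|\xi_j|\le(\sqrt{d_F}\,\N\fr)^{1/n}$ for all $j$. Fix a half-open fundamental parallelepiped $P$ for $\cO_F$. The sets $X^{-1}\ell\xi(a+P)$, for $a\in\cO_F$, tile $\R^n$ and have diameter $\epsilon=O(\N\fr^{1/n}/X)$. The $\nu\in\fr$ with $\nu/X$ in a given tile represent each class of $\fr/\ell\xi\cO_F$ once. So if $K$ is replaced by a tile, the formula holds with no error. If $K$ is replaced by part of a tile, the error is at most twice the volume of the tile.

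It remains to show that the tiles meeting both $K$ and its complement have total volume $O(\epsilon)$. They lie in a fixed bounded set, since $\epsilon=O(1)$. Write $K=H_1\setminus H_2$, where $H_1$ consists of the $y\gg0$ satisfying the inequality on $\N y$, and $H_2=\{\Tr y>1\}$. Each $H_j$ is stable under increasing the coordinates. So if $y$ lies in a tile meeting both $H_j$ and its complement, then $y+\epsilon\one\in H_j$ and $y-\epsilon\one\notin H_j$. On each line parallel to $\one$, this confines $y$ to a segment of length $O(\epsilon)$, and the bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main} for $k=1$]
Choose a positive integer $\ell\in\fa\fb$ with $\ell x\fs\subset\fd^{-1}$. For every fractional ideal $\fr\subset\fs$, the functions $\chi(\nu;\fr)e_F(\nu x)$ and $\psi(\nu;\fr)e_F(\nu x)$ are periodic modulo $\ell\fr$.

Write $S=S_1+S_2$, where $S_1$ consists of the terms of \eqref{e:S} with $\N\fu\le\N\fv$. With $Y=(X^n/\N\fs)^{1/2}$, this condition reads $\N(\nu/X)\ge(\N\fu/Y)^2$. It forces $\N\fu\le Y$, and hence $\N(\fu\fs)\le\N(\fu^2\fs)\le X^n$. For each such $\fu$, apply Lemma~\ref{l:count} with $\fr=\fu\fs$ and $c=(\N\fu/Y)^2$. Writing the volumes as integrals, we obtain
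\[
\frac{\sqrt{d_F}\,S_1(X)}{X^n}
=\int_\Delta\ \sum_{\N\fu\le Y\sqrt{\N y}}\frac{\chi(\fu)G_\psi(\fu\fs)}{\N(\fu\fs)}\ dy
+O\Big(\frac1X\sum_{\N\fu\le Y}\N\fu^{1/n-1}\Big).
\]
By partial summation the error is $O(Y^{1/n}/X)=O(X^{-1/2})$. The integrand is a partial sum of the convergent series $D(\chi,\psi)$. By bounded convergence, the integral tends to $D(\chi,\psi)I_1$.

The sum $S_2$ has the same form, with $(\chi,\fu)$ and $(\psi,\fv)$ exchanged and the inequality strict. Hence $\sqrt{d_F}\,X^{-n}S_2(X)\to D(\psi,\chi)I_1$. Lemmas~\ref{l:abel} and~\ref{l:series} complete the proof.
\end{proof}

\begin{remark}
Here is a check in a case excluded in \cite{dk}. Let $F=\Q$, let $\chi,\psi$ be the quadratic characters of discriminants $8,-8$, and take $\fm=\ft=1$ and $(\alpha,\gamma)=(1,8)$. The two terms of Theorem~\ref{t:main} are $1/\sqrt8$ and $-i/\sqrt8$. On the other hand,
\[
E_1(\chi,\psi)=\frac14\sum_{a,b\in\Z}\chi(a^2+b^2)\,e^{2\pi i(a^2+b^2)z},
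\]
and $\chi(m)e^{2\pi im/8}=e^{\pi i/4}$ for $m\equiv1\pmod4$. Thus $S(X)\sim\pi e^{\pi i/4}X/8$, and Lemma~\ref{l:abel} gives the same value $(1-i)/\sqrt8$.
\end{remark}

\subsection{Product formulas for raised level and imprimitive characters}\label{s:product}

We conclude by putting Theorem~\ref{t:main} in the notation of \cite{dk}. For $\fr\mid\fn$, let $J_\fr^c$ be the set of primes of $\fr$ that divide $\fc_\cA$, and $J_\fr$ the set of those that do not. When $\fb_0\mid\fc_\cA$, put
\[
P_\cA(\chi,\psi,k)=\frac1{2^n}\frac{\tau(\theta)}{\tau(\bar\psi^0)}\left(\frac{\N\fb_0}{\N\ff}\right)^k
\chi(-\gamma;\ft\fd\fb_\cA\fb_0)\ \bar\psi^0(\alpha;\fb_\cA)\ L(\bar\theta,1-k).
\]
The two character values are $\sgn(-\gamma)^{q_1}\chi(\fc_\cA/\fb_0)$ and $\sgn(\alpha)^{q_2}\bar\psi^0(\fa_\cA)$. As written in the display they also make sense when $\alpha\gamma=0$, and then agree with the conventions of \cite[Definition 4.2]{dk}.

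\begin{corollary}\label{c:product}
Suppose that $\fm$ is squarefree and prime to $\fa\fb$, and that $\fb_1$ is prime to $\fa$. Then $Q_\cA(\chi,\psi)=0$ if $\fb_0\nmid\fc_\cA$, and otherwise
\begin{multline*}
Q_\cA(\chi,\psi)=P_\cA(\chi,\psi,k)\prod_{\fq\in T}(1-\theta(\fq)\N\fq^{-k})
\prod_{\fq\in J_{\fb_1}^c}(1-\bar\theta(\fq)\N\fq^{k-1})\\
\times\prod_{\fq\in J_{\fb_1}}(1-\N\fq^{-1})
\prod_{\fq\in J_\fm}\bar\psi(\fq)\N\fq^{-k}\prod_{\fq\in J_\fm^c}\bar\chi(\fq).
\end{multline*}
This expression may also be used in Theorem~\ref{t:main} when $\alpha\gamma=0$.
\end{corollary}

\begin{proof}
Since $w$ is multiplicative on coprime fractional ideals, $W(\fc_\cA/(\fb_0\fm))$ is a product over primes $\fq$. With $r=\ord_\fq(\fc_\cA/\fb_0)$, the factor at $\fq$ is
\[
\begin{cases}
w(\fq^r)&\text{if }\fq\nmid\fb_1\fm,\\
w(\fq^{r-1})&\text{if }\fq\mid\fm,\\
w(\fq^r)-\psi^0(\fq)\N\fq^{k-1}w(\fq^{r-1})&\text{if }\fq\mid\fb_1.
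\end{cases}
\]
If $r<0$, then $\fq\mid\fb_0$, so the first case applies and the factor is $0$. If $r=0$, the three expressions are $1$, $\bar\psi(\fq)\N\fq^{-k}$ and $1-\N\fq^{-1}$. If $r>0$, they are $\chi(\fq^r)$ times $1$, $\bar\chi(\fq)$ and $1-\bar\theta(\fq)\N\fq^{k-1}$. This gives the formula. For given $\lambda$ and $\fb_\cA$, its right side and the condition $\fb_0\mid\fc_\cA$ depend only on the classes \eqref{e:classes}, which proves the last assertion.
\end{proof}

Taking $k\ge2$ and $\fm=\fb_1=1$ gives Theorem~\ref{t:intro}, that is, \cite[Theorem 4.5(1)]{dk}.

In weight one, \cite{dk} assumes that $\fa$ and $\fb$ are coprime, so the corollary applies to both $Q_\cA(\chi,\psi)$ and $Q_\cA(\psi,\chi)$. The first vanishes unless $\fc_\cA$ is divisible by $\fb_0$ and prime to $\fa$, in which case $T=J_{\fa_1}$. The symmetric statement holds for the second. Their sum is the formula of \cite[Theorem 4.7]{dk} for $k=1$, and for $\fm=\fb_1=1$ it is that of \cite[Theorem 4.5(2)]{dk}.

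For $k\ge2$, the formula of \cite[Theorem 4.7]{dk} is that of the corollary with $J_{\fa_1}$ written in place of $T$. To compare the two sets, note that a prime dividing exactly one of $\fa_0,\fb_0$ divides $\ff$, and that $\fc_\cA/\fb_0$ is prime to $\fa$ whenever $P_\cA(\chi,\psi,k)\ne0$. In that case
\[
T=J_{\fa_1}\sqcup\{\fq:\ \fq\mid\gcd(\fa_0,\fb_0),\ \fq\nmid\ff\}.
\]
The formulas therefore agree when the last set is empty. When it is not, its Euler factors must be added to the statement of \cite[Theorem 4.7]{dk}. They do appear in \cite[Theorem 4.5(1)]{dk}, which is the special case $\fm=\fb_1=1$.

\end{document}
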